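\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\def\d{{\rm d}}
\def\i{{\rm i}}
\def\df#1#2{\frac{{\rm d}#1}{{\rm d}#2}}
\def\pd#1#2{\frac{\partial#1}{\partial#2}}
\def\ave#1{\left\langle#1\right\rangle}
\def\ang#1#2{\left\langle#1,#2\right\rangle}
\def\sch{Schr\"odinger}
\def\HF{\hat{\cal H}_{\!F}}
\def\Sw{{\cal S}}
\def\D{{\cal D}}
\def\F{{\cal F}}

\begin{document}

\title{The initial quantum state of the nonlinear Friedmann universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear \sch{} equation obtained by parametric quantisation of a
Friedmann universe is analysed without approximation, for any number of
scalar fields $\phi$ and a wide class of potentials $V\ge0$. The
uncertainty principle is shown to force a curvature singularity in every
flat or open solution. The rescaled wave profile previously proposed as
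the initial state degenerates to the same delta distribution for all
solutions. A different limit exists, and determines the solution,
whenever $\ln(1+V)=O(|\phi|^\gamma)$ with $\gamma<1$. This range of
$\gamma$ is optimal. For polynomially bounded potentials every normalised
Schwartz function is the initial state of exactly one universe. In
contrast to the classical theory, no flat or open solution is left out of
this classification. The closed universe with a massive scalar field has
a critical mass, above which every solution runs from a big bang to a big
crunch. For small masses periodic solutions exist.
\end{abstract}

\vskip 7mm

\noindent
PACS numbers: 04.60.Ds, 04.60.Kz, 98.80.Qc

\section{Introduction}

A natural way to classify the solutions of a cosmological model is by
their behaviour at the big bang. In classical relativity with a scalar
field the potential usually becomes negligible there, and the constants
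describing the remaining free motion serve as data on the singularity.
This picture has been established for large classes of homogeneous
solutions by Ringstr\"om \cite{ringstrom}, who also shows that it has
exceptions in the isotropic case. Under suitable conditions a flat
universe whose potential is unbounded in both directions has two
solutions that induce no such data. In the open case there is a family of
Milne-like solutions that induce none. In quantum cosmology the use of
asymptotically free states near the singularity goes back to work on the
linear Wheeler-DeWitt equation \cite{misner,wald}.

A nonlinear alternative to that equation was introduced by Wang
\cite{wang} under the name ``parametric quantisation''. The scale factor
$R$ remains classical, the scalar field $\phi$ has a normalised
wavefunction $\psi$, and the Hamiltonian constraint holds in the mean.
For a massive field the equations were integrated numerically from a
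gaussian state in a truncated oscillator basis. The solutions found were
singular, and the closed one had both a big bang and a big crunch. On
this evidence the limit of $R^{-3/4}\psi$ as a function of $R^{3/2}\phi$
was proposed as the initial quantum state.

The massless case, in which the wave equation decouples, was subsequently
solved \cite{wang2,wki}. Equivalent equations arise in semiclassical
gravity. There the quadratic potential has been related to a classical
complex field \cite{inflaton}, and several potentials have been studied
numerically by Husain and Singh \cite{husain}. These works do not decide
whether all states lead to a singularity in the presence of a potential,
whether an initial state exists, or which initial states can occur.

In this paper these questions are answered for general states and a wide
class of potentials. In section~\ref{pq} the equations are shown to have
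unique solutions, and a sequence of quantities is found that cannot
increase during contraction. In section~\ref{as} the singularity is
derived from the uncertainty principle, and the proposal of \cite{wang}
is shown to fail. The main result is statement (II) of section~\ref{qs},
where a different initial state is constructed and shown to classify the
solutions. In section~\ref{fu} the theory is applied to the closed
universe with a massive field. The behaviour seen in \cite{wang} at mass
$m=10$ is proved for every state when $m\ge6$, and is shown to have
exceptions when $m\le1/10$. Concluding remarks follow in
section~\ref{cr}.

\section{Parametric quantisation with a general potential}
\label{pq}

Consider a Robertson-Walker metric with lapse $N$, scale factor $R$ and
curvature $K=1,0,-1$, coupled to homogeneous scalar fields
$\phi\in\mathbb{R}^n$.\footnote{As in \cite{wang}, $c=\hbar=16\pi G=1$
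and the comoving volume is set to unity. The letters $C$ and $c$ will
denote positive constants that may change from line to line, and
$\|\cdot\|$ is the $L^2$ norm.} Throughout the paper the potential is
smooth and satisfies
\begin{equation}\label{V}
V\ge0,\qquad |\partial^\beta V|\le C_\beta(1+V)
\end{equation}
for every multi-index $\beta$. When $K=1$ it is also assumed that either
$V$ is bounded or $V/|\phi|\to\infty$ as $|\phi|\to\infty$. For $n=1$
condition \eqref{V} admits all non-negative polynomials, as well as
$\tanh^2\phi$, $1-\cos\phi$, $(1-e^{-\lambda\phi})^2$ and
$\cosh\lambda\phi$.

With $\hat p=-\i\nabla$ and $\|\psi\|=1$ the equations of \cite{wang} are
\begin{equation}
\i\pd{\psi}{t}=N\HF\psi,\quad
\df{R}{t}=N\ave{\pd{\HF}{\Pi}},\quad
\df{\Pi}{t}=-N\ave{\pd{\HF}{R}},\quad
\ave{\HF}=0
\end{equation}
where
\begin{equation}
\HF=\frac{\hat p^2}{2R^3}+R^3V-\frac{\Pi^2}{24R}-6KR.
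\end{equation}
Adopt the gauge $N=R^3$, call the corresponding time $s$ and denote
$\d/\d s$ by a prime. Put $x:=-\ln R$ and $W:=e^{-6x}V$. After the last
two terms of $\HF$ have been absorbed into the phase of $\psi$, the
equations become
\begin{align}
\i\psi'&=\left(\tfrac12\hat p^2+W\right)\psi \label{weq}\\
x''&=-\tfrac12\ave{W}+2Ke^{-4x}=:\F_x \label{xeq}\\
6x'^2+6Ke^{-4x}&=E:=\ave{\tfrac12\hat p^2+W}. \label{con}
\end{align}
It follows from \eqref{weq} that
\begin{equation}\label{dE}
E'=-6x'\ave{W}
\end{equation}
so the difference between the two sides of \eqref{con} is conserved under
\eqref{weq} and \eqref{xeq}. The system is invariant under the time
reversal $s\to-s$, $\psi\to\psi^*$. Hence a big bang may be studied as a
collapse.

Although the factor $e^{-6x}$ in $W$ is small near a singularity, $V$ is
in general unbounded. We therefore need estimates that are uniform in
$x$. Introduce
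\begin{equation}
w:=e^{-3x}\sqrt{1+V},\qquad A:=\tfrac12\hat p^2+w^2
\end{equation}
so that $A$ differs from the Hamiltonian in \eqref{weq} by a multiple of
the identity. Define
\begin{equation}
|u|_k^2:=\sum_Z\|Zu\|^2
\end{equation}
where $Z$ runs over all products of at most $k$ factors taken from $w$
and $\hat p_a/\sqrt2$ $(1\le a\le n)$, including the empty product. This
norm controls the Sobolev norm of order $k$ uniformly in $x$.

Let $\D_k$ consist of the finite sums of operators
$b(\phi)w^j\partial^\beta$ with $j+|\beta|\le k$, where $b$ is independent
of $x$ and bounded together with each of its derivatives. Put
$\D_{-1}=\{0\}$. By \eqref{V} the components of $\nabla\ln w$ are
coefficients of this kind. Hence $\D_k$ is closed under formal adjoints
and
\begin{equation}\label{alg}
\D_k\D_l\subset\D_{k+l},\qquad [\D_k,\D_l]\subset\D_{k+l-1},\qquad
w^{\pm1}Aw^{\mp1}-A\in\D_1 .
\end{equation}
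In particular $A^k$ agrees modulo $\D_{2k-1}$ with the sum of
$Z^\dagger Z$ over products of exactly $k$ factors. The quadratic form of
an element of $\D_{2k-1}$ is bounded by $C|u|_k|u|_{k-1}$. Moving one
factor across the inner product gives $|u|_k^2\le C|u|_{k-1}|u|_{k+1}$,
and so $|u|_{k-1}\le\epsilon|u|_k+C_\epsilon\|u\|$ for any $\epsilon>0$.
Together these facts yield the G\aa rding-type inequality
\begin{equation}\label{gar}
\Re\ang{u}{Bu}\ge\tfrac12|u|_k^2-C_B\|u\|^2
\qquad\text{for } B\in A^k+\D_{2k-1}
\end{equation}
with $C_B$ independent of $x$.

Write $f:=(1+|\phi|^2)^{1/2}$. By a \emph{state} we mean a normalised
$\psi$ for which all $|\psi|_k$ and $\|f^k\psi\|$ are finite. This
condition does not depend on $x$ and is met by every gaussian. For
polynomially bounded $V$ the states are exactly the unit vectors in the
Schwartz space $\Sw$.

Suppose first that $x(s)$ is a given $C^1$ function. All powers of a
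\sch{} operator with a smooth non-negative potential are essentially
self-adjoint on $C_0^\infty$ \cite{chernoff}. By \eqref{gar} the domain of
$A^k$ is therefore the fixed space ${\cal Y}=\{u:|u|_{2k}<\infty\}$.
Kato's theorem \cite{kato} applies to self-adjoint generators that are
norm continuous as maps ${\cal Y}\to L^2$ and commute with a $C^1$ family
of isomorphisms ${\cal Y}\to L^2$, here $(1+A)^k$. It provides a unique
unitary propagator $U(s,\sigma)$ for \eqref{weq}, which preserves
${\cal Y}$ and is strongly continuous on it. We may thus differentiate
$\ave{A^k}$ to obtain
\begin{equation}\label{dA}
\ave{A^k}'=-6x'\sum_{j+l=k-1}\ave{A^jw^2A^l}
=-6kx'\ang{w\psi}{B_k\,w\psi}
\end{equation}
where, by \eqref{alg},
\[
B_k:=\frac1k\sum_{j+l=k-1}(w^{-1}Aw)^j(wAw^{-1})^l
\in A^{k-1}+\D_{2k-3}.
\]
The right side of \eqref{dA} is bounded in modulus by
$C|x'||\psi|_k^2$. Hence \eqref{gar} and Gronwall's inequality give
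\begin{equation}\label{grow}
|\psi(s)|_k\le C\exp\left(C_k\left|\int_\sigma^s|x'|\right|\right)
|\psi(\sigma)|_k .
\end{equation}
Exponential bounds of this type are standard (see for example
\cite{maspero}). During contraction much more is true. If $x'\ge0$ then
\eqref{gar}, applied to $u=w\psi$, turns \eqref{dA} into
$\ave{A^k}'\le6C_kx'\|w\psi\|^2=-C_k\ave{A}'$. That is,
\begin{equation}\label{mono}
\ave{A^k+C_kA}'\le0\qquad\text{whenever } x'\ge0 .
\end{equation}
Every $|\psi|_k$ therefore stays bounded throughout a contraction.

The spreading of $\psi$ is controlled by the continuity equation, which
bounds the rate of change of $\|f^k\psi\|$ by $k\|f^{k-1}\nabla\psi\|$.
Put $\mu_j:=\sum_{|\beta|\le j}\|f^{k-j}\partial^\beta\psi\|$. One
integration by parts, using only $f\ge1$ and $|\nabla f|\le1$, gives
$\mu_j^2\le C\mu_{j-1}\mu_{j+1}$ for $0<j<k$. Thus
$\mu_1\le C\mu_0^{1-1/k}\mu_k^{1/k}$ and
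\begin{equation}\label{mom}
\|f^k\psi(s)\|^{1/k}\le\|f^k\psi(\sigma)\|^{1/k}
+C_k\left|\int_\sigma^s|\psi|_k^{1/k}\right| .
\end{equation}
The calculation is justified by performing it with $\min(f,L)$ in place
of $f$ and letting $L\to\infty$. So $U$ takes states to states.

We return to the nonlinear problem. Let $\psi_x$ and $\psi_y$ solve
\eqref{weq} for two functions $x(s)$ and $y(s)$, with the same state at
$s_0$. Duhamel's formula and the Cauchy-Schwarz inequality give
\begin{align}
\|\psi_x(s)-\psi_y(s)\|&\le
\left|\int_{s_0}^s|e^{-6x}-e^{-6y}|\,\|V\psi_y\|\,\d\sigma\right|
\label{duh}\\
|\ave{V}_{\psi_x}-\ave{V}_{\psi_y}|&\le
\left(\|V\psi_x\|+\|V\psi_y\|\right)\|\psi_x-\psi_y\| .\label{dV}
\end{align}
In view of \eqref{grow}, the twice integrated form of \eqref{xeq} is then
a contraction on a ball in $C^1$, over an interval whose length depends
only on bounds for $|x|$, $|x'|$ and $|\psi|_2$ at $s_0$. Any data obeying
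\eqref{con} therefore determine a unique maximal solution. From now on
all solutions are taken to be maximal.

A solution can end at a finite value of $s$ only if $x$ is unbounded
there. Indeed, if $x$ is bounded on a bounded interval then $x''$ is
bounded above by \eqref{xeq}. So $x$ differs from a bounded concave
function by a quadratic, and $\int|x'|$ is finite. By \eqref{grow},
\eqref{mom} and \eqref{con} all the data remain bounded, and the solution
continues.

\section{Approach to the singularity}
\label{as}

A solution will be said to \emph{collapse} if $\liminf R=0$ at its future
end. We first show that for such a solution
\begin{equation}\label{px}
0<\|\hat p\psi\|\le Cx'
\end{equation}
from some time $s_0$ onwards. Note that $\hat p\psi\ne0$ because $\psi$ is
normalisable.

If $K\le0$ then $12x'^2\ge\|\hat p\psi\|^2$ by \eqref{con}. Hence $x'$
never vanishes, and \eqref{px} holds for \emph{every} solution after a
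time reversal if necessary. If $K=1$ and $V$ is bounded then $x''>0$ for
small $R$. Once $R$ is small with $x'>0$, the function $x'$ increases
while $E$ cannot increase, and \eqref{px} follows. Finally let $K=1$ and
$V/|\phi|\to\infty$, so that $V\ge a|\phi|-C_a$ for every $a>0$. By
scaling, the lowest eigenvalue of $\frac12\hat p^2+aR^6|\phi|$ is
$c\,a^{2/3}R^4$. Choosing $a$ large gives $E\ge12R^4$ for all states once
$R$ is small. Then $24x'^2\ge2E\ge\|\hat p\psi\|^2$, so $x'$ cannot change
sign at small $R$ and \eqref{px} again holds.

Now assume \eqref{px}. Since $\|\phi\psi\|'\le\|\hat p\psi\|\le Cx'$, the
wave packet can spread at most linearly in $x$:
\[
\|\phi\psi\|\le C\left(1+x-x(s_0)\right).
\]
The uncertainty relation $\|\phi\psi\|\,\|\hat p\psi\|\ge n/2$ and
\eqref{px} then give $x'\ge c/(1+x-x(s_0))$. On the other hand $x'$ is
bounded above by \eqref{con} and \eqref{dE}. The solution therefore
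exists for all $s\ge s_0$ and $x\to\infty$. In particular every
contracting solution with $K\le0$ collapses. For large $s$ we have
\begin{equation}\label{basic}
\|\phi\psi\|\le Cx,\qquad \frac cx\le x'\le C,\qquad E\ge\frac c{x^2}.
\end{equation}
The remaining proper time is $\tau=\int_x^\infty e^{-3x}\d x/x'$. The
energy density is $\rho=E/R^6$, and the Kretschmann scalar is at least
$\rho^2/3$. This proves the following statement.

\medskip\noindent
(I) \emph{Every solution with $K\le0$ collapses in exactly one direction
of time. For any $K$, a collapsing solution reaches a curvature
singularity in finite proper time, with}
\begin{equation}\label{rate}
cR^3\le\tau\le CR^3|\ln R|,\qquad \rho\ge\frac{c}{R^6\ln^2R}
\qquad(R\to0).
\end{equation}

No energy condition beyond $V\ge0$ has been used. Even for constant
$V>0$, no flat solution has a de Sitter past.

The proposal of \cite{wang} can now be tested. For $n=1$ the function
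$|R^{-3/4}\psi|^2$ is a probability density in the variable
$R^{3/2}\phi$. By \eqref{basic} its second moment is
\begin{equation}
R^3\|\phi\psi\|^2=O(R^3\ln^2R)\to0 .
\end{equation}
It therefore tends to the delta distribution at the origin for every
collapsing solution, and its limit cannot distinguish one universe from
another. For the massive field the mean oscillator quantum number is
$E/(mR^3)-\frac12$. This diverges, so no fixed truncation of the
oscillator basis can follow a solution all the way to $R=0$.

\section{Quantum state at the singularity}
\label{qs}

Consider a collapsing solution and assume that
\begin{equation}\label{sub}
\ln(1+V)\le Cf^\gamma\qquad\text{for some } 0<\gamma<1 .
\end{equation}
With $U_0(s):=\exp(-\i s\hat p^2/2)$ we shall construct the limit
\begin{equation}\label{chi}
\chi:=\lim_{s\to\infty}U_0(-s)\psi(s).
\end{equation}
The argument adapts Cook's method in scattering theory \cite{cook}. Here
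the potential may grow at infinity, and the rate at which it is switched
off is itself an unknown.

Choose $\kappa>1$ with $\kappa\gamma<1$, and a smooth compactly supported
function $\zeta$ equal to $1$ on the unit ball. Put
$\zeta_s(\phi):=\zeta(\phi/x^\kappa)$. Then
\begin{equation}\label{cut}
\left(\i\partial_s-\tfrac12\hat p^2\right)(\zeta_s\psi)
=W\zeta_s\psi+\i\zeta_s'\psi+\nabla\zeta_s\cdot\nabla\psi
+\tfrac12(\nabla^2\zeta_s)\psi .
\end{equation}
For large $s$ the four coefficients on the right satisfy
\[
|W\zeta_s|\le Ce^{-5x},\quad
|\zeta_s'|\le Cx'|\phi|\,x^{-\kappa-1},\quad
|\nabla\zeta_s|\le Cx^{-\kappa},\quad
|\nabla^2\zeta_s|\le Cx^{-2\kappa}.
\]
By \eqref{px} and \eqref{basic} each term on the right of \eqref{cut} has
norm $O(x'x^{-\kappa})$, which is integrable in $s$. Moreover
$\|(1-\zeta_s)\psi\|\le Cx^{1-\kappa}\to0$. Hence the limit \eqref{chi}
exists in $L^2$ and $\|\chi\|=1$.

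The next step uses only the existence of this limit. By \eqref{mono} all
Sobolev norms of $\psi$ are bounded, so \eqref{chi} converges in each of
them. Thus $\|\hat p\psi\|\to\|\hat p\chi\|>0$, and $x'\ge c$ by
\eqref{px}. Now \eqref{dE} shows that $E$ converges and that $\ave{W}$ is
integrable. As $\ave{W}=E-\frac12\|\hat p\psi\|^2$ has a limit, that limit
is zero. By \eqref{con},
\begin{equation}\label{nu}
x'\to\nu:=\frac{\|\hat p\chi\|}{\sqrt{12}}>0 .
\end{equation}
This is where the quantum and classical theories differ. A classical
momentum may tend to zero, whereas $\hat p$ annihilates no normalisable
state.

The convergence can be improved. From \eqref{mono} and \eqref{mom} we
have $\|f^k\psi\|=O(s^k)$. By \eqref{nu} the part $\psi_>$ of $\psi$ in
the region $|\phi|>x^\kappa$ then has norm $O(s^{-k(\kappa-1)})$ for every
$k$. Since $W\in\D_2$,
\begin{equation}\label{fast}
\|W\psi\|^2\le Ce^{-10x}+\|W^2\psi\|\,\|\psi_>\|=O(s^{-r})
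\qquad\text{for every } r .
\end{equation}
The Sobolev norms of $W\psi$ are bounded, and
$\|f^kW\psi\|^2\le\|f^{2k}\psi\|\,\|W^2\psi\|=O(s^{2k})$. Interpolation
with \eqref{fast} shows that all these norms of $W\psi$ decay faster than
any power of $s$. They generate the topology of $\Sw$, on which $U_0(s)$
has polynomial growth. As $(U_0(-s)\psi)'=-\i U_0(-s)W\psi$, the limit
\eqref{chi} exists in $\Sw$.

By \eqref{xeq} and \eqref{fast}, $x''$ also decays faster than any power,
so $x-\nu s$ has a limit. We fix the origin of $s$ by requiring this limit
to vanish. The state $\chi$ is then given, without reference to $s$, by
\begin{equation}\label{final}
\chi=\lim_{R\to0}\exp\left(-\frac{\i\ln R}{2\nu}\,\hat p^2\right)\psi,
\qquad \nu=\lim_{R\to0}\frac{R^3}{3\tau}
\end{equation}
and $x$ satisfies
\begin{equation}\label{fix}
x(s)=\nu s+\int_s^\infty(\sigma-s)\,\F_x(\sigma)\,\d\sigma .
\end{equation}

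To see that $\chi$ determines the solution, let ${\cal B}_T$ $(T\ge1)$ be
the set of $C^1$ functions on $[T,\infty)$ with
$|x-\nu s|+|x'-\nu|\le1$. Take $x,y\in{\cal B}_T$ and corresponding
solutions $\psi_x,\psi_y$ of \eqref{weq} with the same limit $\chi$. Then
\eqref{duh} holds with $s_0=\infty$. Writing
$h_x:=e^{-6\nu s}\|V\psi_x\|$ and using \eqref{dV} we find
\begin{equation}\label{lip}
|\F_x-\F_y|\le C\left[e^{-4\nu s}
+(h_x+h_y)\left(1+\int_s^\infty h_y\,\d\sigma\right)\right]
\sup_{[T,\infty)}|x-y| .
\end{equation}
Two collapsing solutions with the same $\chi$ have the same $\nu$, and
both lie in ${\cal B}_T$ for large $T$. By \eqref{fast} the square bracket
decays faster than any power. For large $T$, \eqref{fix} and \eqref{lip}
give $\sup|x-y|\le\frac12\sup|x-y|$. Hence $x=y$, and $\psi_x=\psi_y$ by
\eqref{duh}.

Conversely, let $V$ be polynomially bounded and let $\chi\in\Sw$ be any
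unit vector. Define $\nu$ by \eqref{nu}. For $x\in{\cal B}_T$ put
\begin{equation}
u_0(s):=U_0(s)\chi,\qquad
u_{j+1}(s):=\i\int_s^\infty U_0(s-\sigma)\,(Wu_j)(\sigma)\,\d\sigma .
\end{equation}
By \eqref{V} multiplication by $V$ is continuous on $\Sw$. By induction
each Schwartz seminorm of $u_j$ is at most $Cs^re^{-6j\nu s}$, with $C$
and $r$ independent of $x$ and $T$. The series $\sum u_j$ need not
converge, so we stop it after $J$ terms and set
\begin{equation}\label{dyson}
\psi_x(s):=\sum_{j=0}^{J-1}u_j(s)
+\i\int_s^\infty U(s,\sigma)\,(Wu_{J-1})(\sigma)\,\d\sigma .
\end{equation}
This solves \eqref{weq} and satisfies $\|\psi_x-u_0\|\to0$. By unitarity
it is normalised and independent of $J$.

According to \eqref{grow} and \eqref{mom}, $U(s,\sigma)$ increases the
norm $|u|_k+\|f^ku\|$ by a factor of at most $Ce^{\Lambda_k(\sigma-s)}$,
with $C$ and $\Lambda_k$ independent of $x$ and $T$. Given $k$, choose $J$
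with $6J\nu>\Lambda_k$. The integral in \eqref{dyson} then converges in
this norm and tends to zero as $s\to\infty$, uniformly in $x$. Hence
$\psi_x(s)\in\Sw$ and
\[
h_x\le Cs^re^{-6\nu s}
\]
uniformly in $x\in{\cal B}_T$ and $T$. Together with \eqref{lip}, this
shows that for large $T$ the right side of \eqref{fix} maps ${\cal B}_T$
into itself and is a contraction in the $C^1$ norm. Its fixed point solves
\eqref{weq} and \eqref{xeq}. The two sides of \eqref{con} differ by a
constant and both tend to $6\nu^2$, so the constraint holds as well. We
have arrived at the main result.

\medskip\noindent
(II) \emph{Let $V$ satisfy \eqref{sub}. For every collapsing solution the
limit \eqref{final} exists in $\Sw$, has unit norm and determines the
solution up to a translation of time. Moreover}
\begin{equation}
R^3\sim\frac{\sqrt3}{2}\,\|\hat p\chi\|\,\tau\qquad(\tau\to0).
\end{equation}
\emph{If $V$ is polynomially bounded then, for each $K$, every unit vector
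in $\Sw$ is the limit of a collapsing solution.}

\medskip

By time reversal the same holds at a big bang, where the initial quantum
state is
\begin{equation}\label{init}
\chi_{\rm in}:=\lim_{R\to0}
\exp\left(\frac{\i\ln R}{2\nu}\,\hat p^2\right)\psi .
\end{equation}
For $K\le0$ and polynomially bounded $V$, statements (I) and (II) put
\emph{all} expanding solutions, up to translation of time, in one-to-one
correspondence with the unit vectors in $\Sw$. The Bianchi I model with
scalar fields is included, because its quantised anisotropies enter as two
further massless fields with $K=0$ \cite{wki}.

The restriction $\gamma<1$ cannot be removed. Suppose that
$\ln(1+V)\ge\lambda|\phi|-C$ on an open cone $\Gamma$, where $\lambda>0$,
and that \eqref{chi} exists in $L^2$ for some collapsing solution. Then
\eqref{nu} still holds. Consequently $w^2\to\infty$ uniformly on $sQ$,
where $Q:=\{p\in\Gamma:\lambda|p|\ge6\nu+\epsilon\}$ and $\epsilon>0$. As
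$\ave{w^2}$ is bounded, $\int_{sQ}|\psi|^2\to0$. For free evolution one
has $\int_{sQ}|U_0(s)\chi|^2\to\int_Q|\tilde\chi|^2$, where $\tilde\chi$
is the Fourier transform of $\chi$ \cite{reed}. It follows that
\begin{equation}\label{band}
\tilde\chi(p)=0\quad\text{for almost all } p\in\Gamma
\text{ with } |p|>\frac{\sqrt3}{\lambda}\,\|\hat p\chi\| .
\end{equation}
Thus exponential growth at any rate excludes every gaussian limit. For
$V=\cosh\lambda\phi$ with $\lambda\ge\sqrt3$, condition \eqref{band} would
give $\int p^2|\tilde\chi|^2\d p<\|\hat p\chi\|^2$, which is impossible.
This potential obeys the bound in \eqref{sub} with $\gamma=1$, and none of
its collapsing solutions has a limit \eqref{chi}.

\section{Closed universe with a massive scalar field}
\label{fu}

For $K=1$ it remains to decide which solutions collapse. We take the model
of \cite{wang}, with $n=1$ and $V=\frac12m^2\phi^2$, in the gauge $N=1$.
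Introduce
\begin{equation}
M:=m\ave{\frac{\hat p^2}{2R^3}+R^3V},\quad
X:=m\ave{\frac{\hat p^2}{2R^3}-R^3V},\quad
Y:=\frac{m^2}2\ave{\phi\hat p+\hat p\phi}.
\end{equation}
In the rest of this section $t$ and $R$ stand for $mt$ and $mR$, a dot
denotes $\d/\d t$ and $H:=\dot R/R$. Ehrenfest's theorem gives the closed
system
\begin{gather}
\dot M=-3HX,\qquad \dot X=-3HM-2Y,\qquad \dot Y=2X \label{red1}\\
\ddot R=-\frac{M+3X}{12R^2},\qquad M=6R(1+\dot R^2). \label{red2}
\end{gather}
It conserves $q:=(M^2-X^2-Y^2)^{1/2}$. The mass now enters only through
the uncertainty relation
\begin{equation}\label{q}
q=m^2\left(\ave{\phi^2}\ave{\hat p^2}
-\tfrac14\ave{\phi\hat p+\hat p\phi}^2\right)^{1/2}\ge\frac{m^2}2 .
\end{equation}
All data with $q=m^2/2$ are realised by centred gaussians. All data with
larger $q$ are realised by displaced gaussians, since a displacement adds
an arbitrary non-negative matrix of rank one to the matrix of second
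moments.

The same system describes a classical complex field with charge
proportional to $q$ (compare \cite{inflaton}). For that field numerical
work indicates that periodic orbits disappear above a critical charge
\cite{kkst}. A classical real field has $q=0$ and admits periodic
solutions for every mass \cite{hawking,page,schmidt}. The arguments below
give explicit bounds and apply to all orbits, periodic or not.

Put $\Omega:=(M/6R^3)^{1/2}=(H^2+R^{-2})^{1/2}$, $F:=R^2\dot R+Y/8$ and
$G:=F/R^3$. From \eqref{red1} and \eqref{red2},
\begin{equation}\label{FG}
\df{\Omega^2}{t}=-\frac{H(M+X)}{2R^3},\quad
\dot F=\frac R2(3\dot R^2-1),\quad
\dot G=-\frac{\Omega^2}2-H^2-\frac{3HY}{8R^3}.
\end{equation}
Since $|X|,|Y|\le M$ we also have $|\dot H|\le3\Omega^2$ and
$|G|\le\Omega+\frac34\Omega^2$.

Two facts hold for any $q>0$. The first is that \emph{no solution exists
for all large $t$ with $\int^\infty\Omega^2\d t<\infty$}. For such a
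solution $H$ would converge, necessarily to zero. The quantity
$I:=M+\frac32HY$ satisfies $\dot I=\frac32\dot HY$, so at late times
$I\ge M/2$ and $|\dot I|\le9\Omega^2I$. Then $M$ is bounded and
$\Omega\ge1/R\ge6/M\ge c$, a contradiction.

The second is that \emph{no solution keeps $\dot R\ge0$ up to its future
end}. For such a solution $\Omega$ would be non-increasing, so the
solution would exist for all large $t$ with $H$ and $G$ bounded. From
$Y^2\le2M(M+X)$ we get
$(HY/R^3)^2\le24H\Omega^2|\d\Omega^2/\d t|$, and hence
\[
\dot G\le-\frac{\Omega^2}4-C\,\df{\Omega^2}{t}.
\]
Integration contradicts the first fact.

Now suppose that $q\ge18$ and consider the strip $|\dot R|\le1/\sqrt3$.
There $q\le M\le8R$, so $R\ge9/4$ and $\Omega\le8/(9\sqrt3)$. Therefore
\[
\frac{3|HY|}{8R^3}\le\frac94|H|\Omega^2\le\frac2{\sqrt3}|H|\Omega
\le H^2+\frac{\Omega^2}3
\]
and $\dot G\le-\Omega^2/6$. A solution remaining in the strip would exist
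for all large $t$ with $G$ bounded. The first fact rules this out.

At the lower edge $\dot R=-1/\sqrt3$ we have $M=8R$. With
$z:=q/M\in(0,1]$,
\begin{equation}\label{edge}
\frac FR\le-\frac{q}{8\sqrt3\,z}+\sqrt{1-z^2}<-\frac34
\end{equation}
because $z\sqrt{1-z^2}+\frac34z\le\frac54<18/(8\sqrt3)$. While
$-1/\sqrt3\le\dot R\le0$ both $F$ and $R$ are non-increasing, so the
inequality $F/R<-\frac34$ persists. But $\dot R=0$ requires
$|F|/R\le M/(8R)=\frac34$. Hence once $\dot R\le-1/\sqrt3$, it stays
negative. By time reversal, $\dot R\ge1/\sqrt3$ is possible only if
$\dot R$ has always been positive.

By the second fact every solution has $\dot R<0$ at some time, and after
that time $\dot R<1/\sqrt3$. The solution cannot remain in the strip, so
it reaches $\dot R<-1/\sqrt3$ and $R$ decreases from then on. Suppose that
$R$ had a positive limit. The solution would exist for all large $t$, with
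$M$ bounded by \eqref{dE}. Then $\ddot R$ would be bounded and
$\dot R\to0$, which would confine the solution to the strip. Thus
$R\to0$. For $q\ge18$ every solution therefore collapses in both
directions of time.

For small $q$ we adapt the classical method of shooting between two
instants of time symmetry \cite{hawking,schmidt}. Let $0<q\le1/200$ and
start at $t=0$ from
\begin{equation}
\dot R=Y=0,\quad M=6R=M_0,\quad X=-\sqrt{M_0^2-q^2},
\qquad M_0>M_c:=\frac{3q}{\sqrt8}.
\end{equation}
Initially $\ddot R>0$ and $\dot Y<0$. By the second fact there is a first
time $t_*>0$ at which $\dot R$ or $Y$ vanishes.

If only one of them vanishes, its zero is simple. Indeed
$\dot R=\ddot R=0$ would give $\dddot R=Y/(2R^2)<0$, making $\dot R$
negative just before $t_*$. If instead $Y(t_*)=0$ then $\dot Y=2X\ne0$,
because $M\ge6R\ge M_0>q$. The values of $M_0$ for which only $\dot R$
vanishes at $t_*$, and those for which only $Y$ does, therefore form two
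disjoint open sets. We show that neither is empty.

At $M_0=M_c$ the function $M+3X$ and its first derivative vanish at $t=0$,
while its second derivative is $-12X>0$. So $\dot R$ and $Y$ are both
negative on some interval $(0,\epsilon]$. For slightly larger $M_0$ we
still have $\dot R(\epsilon)<0$ and $Y<0$ on $(0,\epsilon]$. Such $M_0$
belong to the first set.

Next take $M_0=2q$, so that $R(0)=q/3$. On $[0,t_*]$ write
$X+\i Y=-\eta Me^{\i\theta}$, where
$\eta=(1-q^2/M^2)^{1/2}\ge\sqrt3/2$ and $0\le\theta\le\pi$. Then
\begin{equation}
\dot\theta=2-\frac{3H\sin\theta}{\eta},\qquad
\ddot R=\frac{1+\dot R^2}{2R}\,(3\eta\cos\theta-1).
\end{equation}
Thus $0<\theta\le2t$ on $(0,t_*]$. For $t\le1/3$ this gives
$\cos\theta\ge7/9$ and $3\eta\cos\theta>2$. It follows that $t_*>1/3$ and
that $(1+\dot R^2)/R$ increases on $[0,1/3]$. Hence $\ddot R\ge3/(2q)$
there and
\[
R(t_*)\ge\frac1{12q}>16 .
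\]
On the other hand \eqref{FG} gives $0\le\d\Omega^{-1}/\d t\le3$ on
$[0,t_*]$, with $\Omega^{-1}(0)=q/3$. Once $\Omega^{-1}\ge2\sqrt3$ we have
$\dot\theta\ge1$, which can last for a time of at most $\pi$. So
$\Omega^{-1}(t_*)\le2\sqrt3+3\pi<13$. Consequently
$\dot R^2=R^2\Omega^2-1>0$ at $t_*$, and $M_0=2q$ belongs to the second
set.

As the interval $(M_c,2q]$ is connected, there is an $M_0$ for which
$\dot R=Y=0$ at both $t=0$ and $t=t_*$. The system is invariant under
$t\to-t$, $Y\to-Y$. This solution is therefore symmetric about both times
and has period $2t_*$. For $q=m^2/2$ the state is a centred gaussian,
which is fixed up to a phase by its second moments.

Let $q_*$ be the supremum of those $q$ for which some solution of
\eqref{red1} and \eqref{red2} fails to collapse in at least one direction
of time. We have shown that $1/200\le q_*\le18$. At mass $m$ the
attainable values are exactly $q\ge m^2/2$. Setting $m_*:=\sqrt{2q_*}$ and
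using (II), we obtain the last result.

\medskip\noindent
(III) \emph{The closed model has a critical mass $m_*$ with
$1/10\le m_*\le6$. If $m>m_*$, and in any case if $m\ge6$, every solution
has a big bang and a big crunch separated by a finite proper time. The map
from the initial state \eqref{init} to the final state \eqref{final} is
then a bijection of the unit sphere of $\Sw$. If $0<m<m_*$ some solution
avoids at least one of the two singularities. If $0<m\le1/10$ there is a
solution in which $R$ is periodic and $\psi$ is periodic up to a phase.}

\section{Concluding remarks}
\label{cr}

The nonlinear quantum Friedmann model has been shown to possess a well
defined initial state, obtained by removing the free spreading of the
wavefunction. For polynomially bounded potentials this state may be chosen
freely among the normalised Schwartz functions. It fixes the whole history
of both the field and the geometry, and in the flat and open cases every
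expanding universe arises in this way. Quantising the field therefore
removes the exceptional solutions of the classical theory, while the
singularity itself remains. In the closed model with $m>m_*$ it removes
the non-singular solutions as well.

Several questions are not settled here. For potentials that satisfy
\eqref{sub} but are not polynomially bounded, the initial state exists and
determines the solution, but the set of states that occur has not been
identified. For exponential potentials (I) and \eqref{band} hold, but the
existence of the limit at small growth rates remains open. Closed
universes with an unbounded potential for which $V/|\phi|$ does not tend
to infinity have been excluded, and $m_*$ has only been bounded. Finally,
all the results concern homogeneous fields with the scale factor as the
classical time. Their dependence on that choice of time deserves further
study.

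\end{document}
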